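# The maximal size of a subgroup interval of given index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(n)$ be the largest number of subgroups lying between a finite group and a subgroup of index $n$. We determine $F(n)$ for every $n$ up to a factor depending only on the primes dividing $n$, and for every even $n$ up to a factor $n^{o(1)}$. We deduce that $F(n)=O(n^{\Omega(n)/4+1/2})$, where $\Omega(n)$ counts prime factors with multiplicity, and that the constant $1/2$ is optimal. A bound of the form $n^{\Omega(n)/4+c}$ was left open by Palcoux and Spiga. For each fixed least prime divisor $p$, we also improve their bound $c(p)n^{\frac14\log_p n}$ by the best possible power of $n$ when $n$ is not a prime power.

## 1. Introduction

All groups are finite, and $\log$ means $\log_2$. Implied constants are absolute unless a subscript says otherwise. Put
$$\operatorname{Sub}(G,H)=\{K:H\le K\le G\},\qquad F(n)=\max_{[G:H]=n}|\operatorname{Sub}(G,H)|.$$
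Equivalently, $F(n)$ is the largest number of invariant partitions of a transitive group of degree $n$. We write $v_p$ for the $p$-adic valuation. For $n=\prod_{p\in\pi}p^{a_p}$ with all $a_p\ge1$, put
$$\Omega(n)=\sum_{p\in\pi}a_p,\qquad \operatorname{rad}(n)=\prod_{p\in\pi}p,\qquad \Lambda(n)=\prod_{p\in\pi}(2\log p).$$
We have $\Lambda(n)=n^{o(1)}$, because for each $\varepsilon>0$ all but finitely many primes satisfy $2\log p\le p^\varepsilon$.

### Previous results

For $H=1$, Borovik, Pyber and Shalev [BPS] proved the bound $n^{(1/4+o(1))\log n}$. Fusari and Spiga [FS] improved it to $7.372\,n^{\frac14\log n}$. For arbitrary $H$, Guerra, Mastrogiacomo and Spiga [GMS] proved $F(n)\le7.3722\,n^{\frac14\log n+1.8919}$.

The best general bound I know is due to Palcoux and Spiga [PS]. If $p$ is the least prime divisor of $n$, then
$$F(n)<c(p)\,n^{\frac14\log_pn},\qquad c(p)\le c(2)<7.372. \tag{1.1}$$
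This is asymptotically sharp along even powers of $p$. In fact $F(p^a)$ is the number of subspaces of $\mathbb F_p^a$ [PS, Remark 4.3].

Some known arguments are sensitive to the factorization of $n$.

* Recording one Sylow subgroup of $K$ for each prime, in the spirit of [FS] and [GMS], bounds $F(n)$ by $\prod_pF(p^{a_p})$ times an extra factor of about $n$ for each prime.
* For $H=1$, the reduction to soluble subgroups in [BPS] lowers this loss to an unspecified fixed power of $n$.
* Tracey's theorem on generating minimally transitive groups [Tr] implies $F(n)\le n^{1+\max a_p}$.

Palcoux and Spiga point out that they do not obtain a bound $F(n)\le n^{\Omega(n)/4+c}$ with $c$ absolute. They trace the suggestion of such a bound to the discussion around [GMS, Conjecture 1.3].

### New results

For $I\subseteq\pi$ put
$$B_I(n)=\prod_{p\in I}p^{\lfloor(a_p+1)^2/4\rfloor}\prod_{p\in\pi\setminus I}p^{\lfloor a_p^2/4\rfloor}.$$
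Call $I$ *admissible* if every $p\in I$ is congruent to $1$ modulo some prime of $\pi\setminus I$. The empty set is admissible. Let $B(n)$ be the maximum of $B_I(n)$ over admissible $I$.

**Theorem 1.** *There is an absolute constant $c$ such that the following hold for all $n>1$.*

**(a)** $B(n)\le F(n)\le\operatorname{rad}(n)^c\,B(n)$.

**(b)** $\displaystyle F(n)\le\Lambda(n)^c\prod_{p\in\pi}p^{\lfloor(a_p+1)^2/4\rfloor}$.

**(c)** *If $n$ is even, then $B(n)\le F(n)\le\Lambda(n)^cB(n)$, and*
$$B(n)=2^{\lfloor a_2^2/4\rfloor}\prod_{p\in\pi\setminus\{2\}}p^{\lfloor(a_p+1)^2/4\rfloor}.$$

Part (a) gives the order of magnitude of $F(n)$ on the integers supported on any fixed finite set of primes. Part (b) gives, for example, $F(n)\le n^{1+o(1)}$ for cubefree $n$. The lower bound in (c) comes from generalized dihedral groups.

The first consequence improves (1.1), for each fixed $p$, by a factor of order greater than $\sqrt n$. It applies to all indices other than prime powers, for which the exact answer was already known.

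**Corollary 2.** *Let $p$ be a prime and $p'$ the next prime. If $n$ has least prime divisor $p$ and is not a power of $p$, then*
$$F(n)=O_p\big(n^{\frac14\log_pn-\frac12\log_pp'}\big).$$
*This order of magnitude is attained for $n=p^ap'$.*

The second proves the bound left open in [PS], in optimal form.

**Corollary 3.** *For all $n>1$,*
$$F(n)=O\big(n^{\frac14\Omega(n)+\frac12}\big),$$
*and neither $\frac14$ nor $\frac12$ can be decreased. Moreover, put $\beta(d)=\lfloor d^2/4\rfloor/(d-1)$. If $\Omega(n)=d\ge2$, then $F(n)=O_\varepsilon(n^{\beta(d)+\varepsilon})$ for every $\varepsilon>0$, uniformly in $d$. The exponent $\beta(d)$ is optimal for every $d$.*

Unlike (1.1), these upper bounds depend on the classification of finite simple groups. I have not computed the constants, so they do not replace (1.1) as a numerical bound for small $n$.

### Method and quoted results

We descend from $G$ to $K$ through maximal subgroups, always working at the highest chief factor that $K$ fails to cover. Abelian chief factors give the Pascal recurrence for Gaussian binomial coefficients, one prime at a time. Nonabelian chief factors give errors whose product converges at each prime.

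Counting complements by cocycles is standard in subgroup growth [LS]. Section 4 follows the Aschbacher–Scott analysis of maximal subgroups [AS]. Related counts of maximal subgroups appear in [LPS] and [LMS].

The classification enters through four published results.

* **(E1)** An almost simple group $X$ has $O((\log|X|)^3)$ conjugacy classes of maximal subgroups (Guralnick, Larsen and Tiep [GLT, Theorem 1.3]).
* **(E2)** Let $Y$ be a core-free maximal subgroup of index $k$ in an almost simple group $X$. Then either $\log|X|=O((\log k)^2)$, or $X$ is $A_d$ or $S_d$ with $d\ge7$ and $Y$ is the stabilizer of a subset (Cameron [Ca]; see also Maróti [Ma]).
* **(E3)** A nonabelian simple group $T$ satisfies $|\operatorname{Out}T|=O(\log|T|)$ (see the tables in [KL, §5.1]).
* **(E4)** If $V$ is a faithful irreducible $\mathbb F_pX$-module, then $|H^1(X,V)|<|V|$ (Aschbacher and Guralnick [AG]).

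## 2. Subspace counts and the lower bound

For a prime $p$ and integers $x,y\ge0$, define
$$\phi_p(x,y)=\sum_{j=0}^yp^{xj}\binom yj_p,\qquad \phi_p(x,-1)=0,$$
where $\binom yj_p$ is the Gaussian binomial coefficient. These are values of the Rogers–Szegő polynomials. In particular, $\phi_p(0,y)$ counts the subspaces of $\mathbb F_p^y$.

**Lemma 2.1.** *For $x\ge0$ and $y\ge1$,*
$$\phi_p(x,y)=\phi_p(x+1,y-1)+p^x\phi_p(x,y-1), \tag{2.1}$$
$$\phi_p(x,y)\ge p^{(x+y-1)/2}\phi_p(x,y-1). \tag{2.2}$$
*For $x\in\{0,1\}$ and $y\ge0$,*
$$p^{\lfloor(x+y)^2/4\rfloor}\le\phi_p(x,y)\le12\,p^{\lfloor(x+y)^2/4\rfloor}. \tag{2.3}$$

*Proof.* The two Pascal identities are
$$\binom yj_p=p^j\binom{y-1}j_p+\binom{y-1}{j-1}_p=\binom{y-1}j_p+p^{y-j}\binom{y-1}{j-1}_p.$$
The first gives (2.1). With $t_j=p^{xj}\binom{y-1}j_p$, they give respectively
$$\phi_p(x,y)\ge\sum_jp^jt_j,\qquad \phi_p(x,y)\ge\sum_jp^{x+y-1-j}t_j.$$
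Averaging these and applying the AM–GM inequality to each term gives (2.2).

For (2.3), use $p^{j(y-j)}\le\binom yj_p\le4p^{j(y-j)}$. The term $j=\lfloor(x+y)/2\rfloor$ gives the lower bound. The upper bound follows from $\sum_{j\in\mathbb Z}p^{j(s-j)}\le3p^{\lfloor s^2/4\rfloor}$ with $s=x+y$. ∎

**Proposition 2.2.** *If $I$ is admissible, some group of order $n$ has at least $B_I(n)$ subgroups.*

*Proof.* Let $E=\prod_{p\in I}\mathbb F_p^{a_p}$ and $Q=\prod_{q\in\pi\setminus I}\mathbb F_q^{a_q}$. For each $q\in\pi\setminus I$, fix a surjective homomorphism $\chi_q:Q\to\mathbb Z/q$. For each $p\in I$, choose $q\in\pi\setminus I$ dividing $p-1$. Let $Q$ act on $\mathbb F_p^{a_p}$ by scalars, through $\chi_q$ and an embedding $\mathbb Z/q\to\mathbb F_p^\times$. Put $G=E\rtimes Q$.

Take any $W\le E$, and any $S\le Q$ on which every $\chi_q$ is nontrivial. Then $W\trianglelefteq G$ and $C_{E/W}(S)=1$, so $WS$ has exactly $[E:W]$ conjugates under $E$. Each conjugate determines $W$ as its intersection with $E$, and $S$ as its image in $Q$.

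We have $\sum_W[E:W]=\prod_{p\in I}\phi_p(1,a_p)$. By (2.1), the number of choices for $S$ is
$$\prod_{q\in\pi\setminus I}\big(\phi_q(0,a_q)-\phi_q(0,a_q-1)\big)=\prod_{q\in\pi\setminus I}\phi_q(1,a_q-1).$$
Now apply (2.3). ∎

## 3. Abelian chief factors

For $H\le G$, let $J(G,H)$ be the set of primes $p$ for which some surjective homomorphism $G\to\mathbb Z/p$ is trivial on $H$. Every such prime divides $[G:H]$.

**Lemma 3.1.** *Let $H\le G$, let $V$ be an irreducible $\mathbb F_pG$-module, and put $x=v_p([G:H])$. Let $Z$ be the group of $1$-cocycles $G\to V$ that vanish on $H$. Then:*

1. $|Z|\le[V^H:V^G]\,|V|^x\le|V|^{x+1}$.
2. $|Z|\le p^x|V|^2$.
3. *Suppose $|V|=p$. If $p\in J(G,H)$, or if no prime of $J(G,H)$ divides $p-1$, then $|Z|\le p^x$.*

*Proof.* (1) Choose a Sylow $p$-subgroup $P$ of $G$ containing one of $H$. Then $[P:P\cap H]=p^x$, so $P$ is generated by $P\cap H$ and at most $x$ further elements. Hence the members of $Z$ have at most $|V|^x$ distinct restrictions to $P$.

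Restriction $H^1(G,V)\to H^1(P,V)$ is injective, so a cocycle vanishing on $P$ is a coboundary. The coboundaries vanishing on $H$ form a group isomorphic to $V^H/V^G$. This proves (1).

(2) Let $C=C_G(V)$. Each member of $Z$ restricts to a $G$-equivariant homomorphism $C\to V$. Let $D$ be the intersection of the kernels of these restrictions. Then $H\cap C\le D\trianglelefteq G$. The module $C/D$ embeds in a power of $V$, so $C/D\cong V^h$ for some $h\ge0$.

The number of restrictions is at most $|\operatorname{End}_GV|^h\le|V|^h=[C:D]$. A cocycle vanishing on $C$ is a cocycle of $G/C$. Therefore
$$|Z|\le[C:D]\cdot|Z^1(G/C,V)|. \tag{3.1}$$
The first factor is a power of $p$ dividing $[C:H\cap C]=[HC:H]$, so it is at most $p^x$. The second is at most $|V|^2$ by (E4).

(3) If $V^H=V^G$, apply (1). Otherwise $H\le C<G$, and $G/C$ is cyclic of order dividing $p-1$. Thus some prime of $J(G,H)$ divides $p-1$, and the hypothesis forces $p\in J(G,H)$.

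Let $f:G\to\mathbb Z/p$ be surjective and trivial on $H$. It is nontrivial on $C$, since $p\nmid[G:C]$. It is then nontrivial on $D$, since $C/D\cong V^h$ has no nonzero quotient with trivial action. So $p$ divides $[D:H]$, and $[C:D]\le p^{x-1}$. By coprimality $|Z^1(G/C,V)|=p$, and (3.1) finishes the proof. ∎

## 4. Nonabelian chief factors

In this section $A=T_1\times\dots\times T_t$ is a nonabelian minimal normal subgroup of $G$, with each $T_i$ isomorphic to a simple group $T$. Put $C=C_G(A)$. For $k\ge2$, let $\nu(k,m)$ be the largest integer $\nu$ such that $k^\nu$ divides $m$. By (E3),
$$t\,|\operatorname{Out}T|=O(\log|A|). \tag{4.1}$$

**Lemma 4.1.** *Every maximal subgroup of $G$ containing neither $A$ nor $C$ has index $|A|$. The number of these that contain a given subgroup $H$ is at most*
$$\nu(|A|,[G:H])\cdot|A|\cdot t\,|\operatorname{Out}T|.$$

*Proof.* Let $M$ be such a subgroup, so that $G=MA=MC$. Then $M\cap A$ and $D=M\cap C$ are normal in $G$. Hence $M\cap A=1$ and $[C:D]=[G:M]=|A|$.

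The subgroup $\Delta=(M\cap AC)/D$ of $A\times C/D$ has order $|A|$ and meets both factors trivially. So it is the graph of an isomorphism $\sigma:A\to C/D$, and $\sigma$ commutes with conjugation by $M$. In particular, $C/D$ is a nonabelian chief factor of $G$. Since $A$ does not normalize $\Delta$, we have $M/D=N_{G/D}(\Delta)$. Thus $D$ and $\sigma$ determine $M$.

*Counting $\sigma$ for fixed $D$.* Since $G=MA$, the map $\sigma$ intertwines the outer actions of $G$ on $A$ and on $C/D$. Any two possible maps $\sigma$ therefore differ by an automorphism of $A$ whose class in $\operatorname{Out}A=\operatorname{Out}T\wr S_t$ centralizes the image of $G$.

That image is transitive on the $t$ coordinates. So a centralizing element that fixes the first coordinate and has trivial first component is the identity. The centralizer thus has order at most $t|\operatorname{Out}T|$, which leaves at most $|A|\,t|\operatorname{Out}T|$ choices for $\sigma$.

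*Counting $D$.* Let $D_1,\dots,D_\lambda$ be the distinct subgroups $D$ that arise from subgroups $M\ge H$. For $i\ne j$, the group $D_i$ maps onto the perfect group $C/D_j$. For $j\ge2$, the intersection $D_1\cap\dots\cap D_{j-1}$ contains the iterated commutator $[D_1,\dots,D_{j-1}]$, so it also maps onto $C/D_j$. Hence $[C:\bigcap_iD_i]=|A|^\lambda$.

Every $D_i$ contains $H\cap C$. So $|A|^\lambda$ divides $[C:H\cap C]$, which divides $[G:H]$. ∎

**Lemma 4.2.** *For $z\ge2$, the maximal subgroups of $G$ of index at most $z$ that contain $C$ but not $A$ form $O((\log z)^6)$ conjugacy classes.*

*Proof.* Passing to $G/C$, we may assume $A\le G\le\operatorname{Aut}A$.

*The almost simple case.* Suppose $t=1$. If $G$ is $A_d$ or $S_d$, the stabilizer of a $j$-subset with $1\le j\le d/2$ has index $\binom dj\ge2^j$. Such stabilizers account for at most $\log z$ classes. If $G$ has any other core-free maximal subgroup of index at most $z$, then $\log|G|=O((\log z)^2)$ by (E2), and (E1) gives the result.

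*The general case.* Let $M$ be one of the subgroups being counted. Since $G=MA$, it permutes the $T_i$ transitively. Let $R=M\cap A$, and let $R_i$ be the projection of $R$ to $T_i$. If $S$ is $M$-invariant and $R\le S\le A$, then $MS\cap A=S$. By maximality,
$$\text{no $M$-invariant subgroup lies strictly between $R$ and $A$.} \tag{4.2}$$

*Case 1: $R_1<T_1$.* Put
$$G_1=N_G(T_1),\qquad M_1=M\cap G_1,\qquad A^*=T_2\times\dots\times T_t,\qquad U=M_1A^*.$$
Then $G_1=UA$ and $U\cap A=R_1\times A^*$. Hence $[G_1:U]=[T_1:R_1]\le[A:R]\le z$.

The subgroup $U$ is maximal in $G_1$. Indeed, a subgroup strictly between them would meet $A$ in $S\times A^*$, where $R_1<S<T_1$ and $S$ is $M_1$-invariant. The product of the $t$ conjugates of $S$ under $M$ would contradict (4.2).

Next, the $G_1$-class of $U$ determines the $G$-class of $M$. To see this, consider the map of coset spaces $G/U\to G/G_1$. It has $t$ fibres, and each $T_i$ is transitive on its own fibre and trivial on the others. So $A$ is transitive on the transversals of the fibres, and there is more than one transversal. Since $M\cap U=M_1$, the $M$-orbit of the point $U$ is a transversal. By maximality, $M$ is the stabilizer of this transversal, and all such stabilizers are conjugate.

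It remains to count the classes of $U/A^*$. This is a maximal subgroup of $G_1/A^*$ that does not contain the minimal normal subgroup $A/A^*\cong T$.

* If it contains the centralizer of $A/A^*$, it corresponds to a core-free maximal subgroup of the almost simple group $G_1/C_{G_1}(T_1)$. This gives $O((\log z)^6)$ classes.
* Otherwise, apply Lemma 4.1 to $G_1/A^*$ with $H=1$. The index is $|T|$, so $R=1$ and $|A|\le z$. There are at most $|T|\,|\operatorname{Out}T|\log|G|$ such subgroups. Each has $|T|$ conjugates, since a maximal subgroup of non-prime index is self-normalizing. As $\log|G|\le\log|\operatorname{Aut}A|=O((\log z)^2)$, this gives $O((\log z)^3)$ classes.

*Case 2: $R_1=T_1$.* Now $R$ is a subdirect product of the $T_i$. By Scott's lemma [Sc], it is a direct product of full diagonal subgroups, one for each part of a partition of $\{1,\dots,t\}$. The partition is $M$-invariant, hence $G$-invariant. Its parts have a common size, which is at least $2$ because $R\ne A$. Thus $|A|^{1/2}\le[A:R]\le z$. Also $M=N_G(R)$.

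Choose $j\ne1$ in the part containing $1$. For some isomorphism $\sigma:T_1\to T_j$,
$$R\le E:=\{a\in A:a_j=\sigma(a_1)\}.$$
Up to $A$-conjugacy there are at most $t|\operatorname{Out}T|=O(\log z)$ possibilities for $E$. It suffices to show that $E$ determines $R$ up to $A$-conjugacy.

Let $\Gamma$ be the graph on $\{1,\dots,t\}$ whose edges are the $G$-images of $\{1,j\}$. It has no isolated vertices, and each component lies in a part. The product of the projections of $R$ onto the components is therefore a proper $M$-invariant subgroup of $A$ containing $R$. By (4.2) it equals $R$, so the components are exactly the parts.

Choose $g_1,\dots,g_h\in G$, depending only on $j$, such that the edges $\{1,j\}^{g_i}$ form a spanning tree in each component. Write $g_i\in m_iA$ with $m_i\in M$. Then $R\le\bigcap_iE^{m_i}$. Equality holds, because both sides are products of full diagonal subgroups over the components.

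The equations defining $E^{m_i}$ and $E^{g_i}$ differ by an inner automorphism. Since the edges form a forest, one element of $A$ removes all these differences: choose its coordinates successively, moving outward from a root in each tree. So $R$ is $A$-conjugate to $\bigcap_iE^{g_i}$, which depends only on $E$. ∎

**Proposition 4.3.** *There is an absolute constant $c_0\ge1$ with the following property. Let $H\le G$, let $M$ range over the maximal subgroups of $G$ that contain $H$ but not $A$, and put $k_M=[G:M]$. Then*
$$\sum_M\frac1{k_M\,\nu(k_M,[G:H])\,(2\log k_M)^{c_0}}\le1.$$

*Proof.* Each $\nu(k_M,[G:H])$ is at least $1$, and the conjugacy class of $M$ has at most $k_M$ members. Group the subgroups $M\ge C$ according to the integer $i\ge1$ with $2^i\le k_M<2^{i+1}$. By Lemma 4.2, they contribute
$$O\Big(\sum_{i\ge1}(i+1)^6(2i)^{-c_0}\Big).$$
By Lemma 4.1 and (4.1), the other subgroups contribute $O\big((2\log|A|)^{1-c_0}\big)$. The implied constants do not depend on $c_0$. Both contributions are therefore at most $1/2$ when $c_0$ is a sufficiently large absolute constant. ∎

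## 5. The main induction

Fix a finite set $\pi$ of primes and subsets $I,J\subseteq\pi$ such that
$$I\supseteq I(J):=\{p\in\pi\setminus J:\ p\equiv1\ (\mathrm{mod}\ q)\text{ for some }q\in J\}. \tag{5.1}$$
We shall count the subgroups $K$ with $J(K,H)=J$.

A *triple* is $\tau=(G,H,N)$, where $H\le G$, $N\trianglelefteq G$, and every prime divisor of $[G:H]$ lies in $\pi$. Define
$$\mathcal S(\tau)=\{K\in\operatorname{Sub}(G,H):KN=G,\ J(K,H)=J\}.$$
The *parameters* of $\tau$ are
$$x_p=v_p([G:HN]),\qquad y_p=v_p([HN:H]),\qquad J_0=J(G,HN).$$

Each $p\in\pi$ has one of three *types* for $\tau$. It is *free* if $p\in I$, *pending* if $p\in J\setminus(I\cup J_0)$, and *ordinary* otherwise. For $x,y\ge0$ put
$$\psi_p(x,y)=\begin{cases}\phi_p(x+1,y)&p\text{ free},\\ \phi_p(x,y)&p\text{ ordinary},\\ 2\phi_p(x+1,y-1)&p\text{ pending}.\end{cases}$$

These are the main terms. To define the error factors, put $\kappa_p=(2\log p)^{c_0}$ and
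$$\eta_p(j)=\begin{cases}2j\kappa_p\min(1,p^{1-j/2})&p\in I,\\ 2j\kappa_p\,p^{(5-j)/2}&p\notin I,\end{cases}\qquad \ell_p(y)=\prod_{j=1}^y(1+\eta_p(j)).$$

**Lemma 5.1.** *Let $x\ge0$ and $j\ge1$. For each fixed type,*
$$\psi_p(x+1,j-1)\le\psi_p(x,j), \tag{5.2}$$
$$p\,\kappa_p\,(x+j)\,\psi_p(x,j-1)\le\eta_p(j)\,\psi_p(x,j). \tag{5.3}$$
*If $p\notin I$, then also*
$$p^{2+x/2}\,\psi_p(x,j-1)\le\eta_p(j)\,\psi_p(x,j). \tag{5.4}$$
*Uniformly in $y$, we have $\ell_p(y)\le(2\log p)^{O(1)}$ for $p\in I$, and $\ell_p(y)\le p^{O(1)}$ for $p\notin I$.*

*Proof.* Inequality (5.2) follows from (2.1). By (2.2), together with (2.1) when $p\in I$ and $j=1$,
$$p^{x/2}\psi_p(x,j-1)\le\begin{cases}p^{-\max(2,j)/2}\,\psi_p(x,j)&p\in I,\\ p^{-(j-1)/2}\,\psi_p(x,j)&p\notin I.\end{cases}$$
(For a pending prime with $j=1$, the left side is zero.) This gives (5.4). It also gives (5.3), because $x+j\le j(x+1)\le2j\,p^{x/2}$.

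For the last assertion, note that $\kappa_p=O(p^{1/2})$. If $p\in I$, then $\eta_p(j)\le4\kappa_p$ for $j\le2$, and $\eta_p(j)=O(j2^{-j/2})$ for $j\ge3$. If $p\notin I$, then $\eta_p(j)=O(p^{5/2})$ for $j\le5$, and $\eta_p(j)=O(j2^{-j/2})$ for $j\ge6$. In both cases the product over the tail is bounded by an absolute constant. ∎

**Proposition 5.2.** *Every triple $\tau$ satisfies*
$$|\mathcal S(\tau)|\le\Psi(\tau):=\prod_{p\in\pi}\ell_p(y_p)\,\psi_p(x_p,y_p).$$

*Proof.* We use induction on $|N|$, and may assume $\mathcal S(\tau)\ne\emptyset$. If $KN=G$, then a surjection $G\to\mathbb Z/p$ that is trivial on $HN$ remains surjective on $K$. Hence
$$J_0\subseteq J. \tag{5.5}$$

If $N=1$, then $\mathcal S(\tau)=\{G\}$ and $J_0=J$. No prime is pending and every $y_p$ is zero, so $\Psi(\tau)=1$.

Now let $N>1$, and choose a chief factor $V=N/L$ of $G$. Put
$$w=[HN:HL]=[N:N\cap HL],\qquad e_p=v_p(w).$$
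Then $w$ divides $|V|$, and $e_p\le y_p$. Let $\mathcal M$ be the set of maximal subgroups of $G$ that contain $HL$ but not $N$. Put
$$\tau_0=(G,H,L),\qquad \tau_M=(M,H,M\cap N),\qquad k_M=[G:M]\quad(M\in\mathcal M).$$

Let $K\in\mathcal S(\tau)$. If $KL=G$, then $K\in\mathcal S(\tau_0)$. Otherwise $KL$ lies in some $M\in\mathcal M$, and Dedekind's law gives $K(M\cap N)=M$, so $K\in\mathcal S(\tau_M)$. Both $L$ and $M\cap N$ are smaller than $N$. By induction it suffices to prove
$$\Psi(\tau_0)+\sum_{M\in\mathcal M}\Psi(\tau_M)\le\Psi(\tau). \tag{5.6}$$

*Parameters of $\tau_M$.* The isomorphism $M/(M\cap N)\to G/N$ identifies the two images of $H$. So $J_0$, the types and all the $x_p$ are unchanged, while $y_p$ becomes $y_p-v_p(k_M)$. Moreover, $k_M=[N:M\cap N]$ divides $w$.

*Parameters of $\tau_0$.* The pair $(x_p,y_p)$ becomes $(x_p+e_p,\,y_p-e_p)$, and $J_0$ becomes $J(G,HL)\supseteq J_0$. If $p$ lies in the difference of these two sets, then some homomorphism $G/L\to\mathbb Z/p$ is nontrivial on $V$. This forces $V$ to be central of order $p$ in $G/L$. So the types are unchanged, with one possible exception: if $V$ is central of order $p$, then $p$ may change from pending to ordinary.

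If $w=1$, then $HL=HN$, so $\mathcal M$ is empty and $\Psi(\tau_0)=\Psi(\tau)$. Assume from now on that $w>1$.

Suppose that $V$ is abelian and $\mathcal M\neq\emptyset$. For $M\in\mathcal M$, the subgroup $M\cap N$ is normal in $MN=G$, so it equals $L$. Thus $M/L$ is a complement to $V$ containing $HL/L$, and $k_M=w=|V|$. Once one such complement is fixed, they are parametrized by the cocycles $G/N\to V$ vanishing on $HN/N$. So Lemma 3.1, applied to $HN/N\le G/N$, bounds $|\mathcal M|$.

**Case 1: $|V|=p$ is prime.** Only the factor at $p$ changes in (5.6). Write $x=x_p$, $y=y_p$ and $\phi=\phi_p$. Since $\ell_p(y-1)\le\ell_p(y)$, we may ignore $\ell_p$.

* Suppose $p$ is free. Then $|\mathcal M|\le p^{x+1}$ by Lemma 3.1(1), and (2.1) gives
$$\phi(x+2,y-1)+p^{x+1}\phi(x+1,y-1)=\phi(x+1,y).$$

* Suppose $p$ is ordinary. Then either $p\in J_0$ or $p\notin I\cup J$. In the second case, (5.1) and (5.5) show that no prime of $J_0$ divides $p-1$. In both cases $|\mathcal M|\le p^x$ by Lemma 3.1(3), and
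$$\phi(x+1,y-1)+p^x\phi(x,y-1)=\phi(x,y).$$

* Suppose $p$ is pending for both $\tau$ and $\tau_0$. Then $|\mathcal M|\le p^{x+1}$, and
$$2\phi(x+2,y-2)+2p^{x+1}\phi(x+1,y-2)\le2\phi(x+1,y-1).$$
This is (2.1) when $y\ge2$, and the left side is zero when $y=1$.

* Suppose $p$ is pending for $\tau$ and ordinary for $\tau_0$. Then $V$ is central, so the cocycles are homomorphisms. As $p\notin J_0$, we get $|\mathcal M|\le1$. By (2.1) and $p^{x+1}\ge2$,
$$\phi(x+1,y-1)+2\phi(x+1,y-2)\le2\phi(x+1,y-1).$$

In each situation, (5.6) follows.

In the remaining cases no type changes. Put
$$\theta=\prod_{p\in\pi}\ \prod_{y_p-e_p<j\le y_p}\frac1{1+\eta_p(j)}.$$
By (5.2), $\Psi(\tau_0)\le\theta\Psi(\tau)$. This proves (5.6) if $\mathcal M$ is empty, so assume it is not. In general, (5.6) follows from
$$\sum_{M\in\mathcal M}\Psi(\tau_M)\le(1-\theta)\Psi(\tau). \tag{5.7}$$
Since $\theta$ is at most each of its factors,
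$$\frac{\eta_p(j)}{1+\eta_p(j)}\le1-\theta\qquad\text{for }y_p-e_p<j\le y_p. \tag{5.8}$$

**Case 2: $V$ is abelian of order $p^e$ with $e\ge2$.** Here $e_p=e$, and again only the factor at $p$ changes. Write $x=x_p$ and $y=y_p$.

If $p\in I$, then $|\mathcal M|\le p^{e(x+1)}$ by Lemma 3.1(1). Apply (2.1) $e$ times and keep only the two extreme terms. This gives
$$\phi_p(x+1,y)\ge\phi_p(x+1+e,y-e)+p^{e(x+1)}\phi_p(x+1,y-e),$$
which proves (5.6).

If $p\notin I$, then Lemma 3.1(2) gives $|\mathcal M|\le p^{x+2e}\le(p^{2+x/2})^e$. Applying (5.4) for $y-e<j\le y$, and then (5.8), we obtain
$$\sum_{M\in\mathcal M}\Psi(\tau_M)\le\Psi(\tau)\prod_{y-e<j\le y}\frac{\eta_p(j)}{1+\eta_p(j)}\le(1-\theta)\Psi(\tau).$$
This is (5.7).

**Case 3: $V$ is nonabelian.** Fix $M\in\mathcal M$ and write $k=k_M$. Apply (5.3) to each of the $\Omega(k)$ pairs $(p,j)$ with $y_p-v_p(k)<j\le y_p$. Since $k$ divides $w$, inequality (5.8) holds for all these pairs. Therefore
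$$\Psi(\tau_M)\prod_{(p,j)}p\,\kappa_p\,(x_p+j)\le(1-\theta)^{\Omega(k)}\Psi(\tau)\le(1-\theta)\Psi(\tau).$$
We bound the product on the left from below.

* The factors $p$ multiply to $k$.
* The factors $\kappa_p$ multiply to at least $(2\log k)^{c_0}$, because a product of real numbers that are all at least $2$ is at least their sum.
* The factors $x_p+j$ are all at least $1$. For any prime $p\mid k$, one of them is $x_p+y_p=v_p([G:H])\ge\nu(k,[G:HL])$.

Hence
$$\Psi(\tau_M)\le\frac{(1-\theta)\Psi(\tau)}{k_M\,\nu(k_M,[G:HL])\,(2\log k_M)^{c_0}}.$$
Now apply Proposition 4.3 to $G/L$, its subgroup $HL/L$ and its minimal normal subgroup $V$. Summing over $M$ gives (5.7). ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Proposition 2.2 gives $F(n)\ge B(n)$.

Let $[G:H]=n$, and let $\pi$ be the set of prime divisors of $n$. Apply Proposition 5.2 to the triple $(G,H,G)$, for which $x_p=0$ and $y_p=a_p$. By (2.3),
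$$\prod_{p\in\pi}\psi_p(0,a_p)\le24^{|\pi|}B_I(n).$$
Combine this with the bounds on $\ell_p$ in Lemma 5.1. We obtain an absolute constant $c_1$ such that, whenever $I\supseteq I(J)$,
$$\big|\{K\in\operatorname{Sub}(G,H):J(K,H)=J\}\big|\le B_I(n)\prod_{p\in I}(2\log p)^{c_1}\prod_{p\in\pi\setminus I}p^{c_1}. \tag{6.1}$$
There are $2^{|\pi|}\le\Lambda(n)$ sets $J\subseteq\pi$. We sum (6.1) over them, with three choices of $I$.

(a) Take $I=I(J)$. This set is disjoint from $J$, so it is admissible by its definition, and $B_I(n)\le B(n)$. Now use $\Lambda(n)\le\operatorname{rad}(n)^2$.

(b) Take $I=\pi$.

(c) Take $I=\pi\setminus\{2\}$. This set is admissible, since every odd prime is $1$ modulo $2$. No admissible set contains $2$. So $I$ contains every admissible set, including each $I(J)$, and $B(n)=B_I(n)$. The last product in (6.1) is the constant $2^{c_1}$. ∎

**Proof of Corollary 2.** Write $n=p^as$ with $p\nmid s$. Put $b=\log_pp'>1$ and $u=\log_ps-b\ge0$.

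Every prime $q\mid s$ is at least $p'$. So $a_q\le(u+b)/b$, and
$$\frac{(a_q+1)^2}4\le a_q\Big(\frac{u+b}{4b}+1\Big).$$
The least prime $p$ lies in no admissible set, and $\operatorname{rad}(n)\le ps$. Theorem 1(a) therefore gives
$$\log_pF(n)\le\frac{a^2}4+\frac{(u+b)^2}{4b}+(c+1)(u+b)+c.$$
Since $b>1$, the right side is at most
$$\frac{a^2+u^2}4+O_p(1)\le\frac{(a+u)^2}4+O_p(1).$$
As $a+u=\log_pn-b$, this is the stated upper bound. For $n=p^ap'$ we have $F(n)\ge p^{(a^2-1)/4}$ with $a=\log_pn-b$, which has the same order of magnitude. ∎

**Proof of Corollary 3.** We have
$$\beta(d)=\frac{d+1}4\quad(d\text{ odd}),\qquad \beta(d)=\frac{d+1}4+\frac1{4(d-1)}\quad(d\text{ even}).$$
Thus $\beta$ is nondecreasing, $\beta(d)>d/4$, and $\beta(d)\le d/4+1/3$ for $d\ge3$.

Let $d=\Omega(n)\ge2$. If $n$ is a prime power, then (1.1) gives $F(n)=O(n^{d/4})$. Otherwise every $a_p$ is at most $d-1$, so
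$$\lfloor(a_p+1)^2/4\rfloor=a_p\,\beta(a_p+1)\le a_p\,\beta(d).$$
Theorem 1(b) then gives $F(n)\le\Lambda(n)^cn^{\beta(d)}$. In both cases $F(n)=O_\varepsilon(n^{\beta(d)+\varepsilon})$, uniformly in $d$.

Taking $\varepsilon=1/6$ proves $F(n)=O(n^{d/4+1/2})$ for $d\ge3$. If $d=2$, any two distinct subgroups strictly between $H$ and $G$ intersect in $H$. Each contains a coset of $H$ other than $H$, so $F(n)\le n+1$. If $d=1$, then $F(n)=2$.

For optimality, let $n=2p^{d-1}$ with $p$ an odd prime. Proposition 2.2 gives
$$F(n)\ge p^{\lfloor d^2/4\rfloor}=(n/2)^{\beta(d)}.$$
Letting $p\to\infty$ shows that $\beta(d)$ is optimal. Since $\beta(2)=1$, the constant $1/2$ cannot be decreased. Since $\beta(d)>d/4$ for all $d$, neither can the coefficient $1/4$. ∎

**Remark.** Part (c) of Theorem 1 does not extend to all odd $n$: some power of $\operatorname{rad}(n)$ is needed in part (a). Let $n=3p^2$, where $p\equiv2\pmod3$ is an odd prime. Then $B(n)=p$, whereas the Frobenius group $\mathbb F_{p^2}\rtimes\mathbb Z/3$ has $p^2$ subgroups of order $3$.
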